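# A short proof of Hennings' criterion for the leading logarithmic term of integrals

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a Newton non-degenerate isolated singularity, A. Hennings has given a condition on a holomorphic form under which the first term of its integrals over vanishing cycles, including the power of the logarithm, is the one predicted by the Newton polyhedron. We deduce his theorem from the exactness of Kouchnirenko's Koszul complexes by an induction over the faces of a polytope.

## 0 Setting and the problem

Throughout, $n\ge2$, and $f\in\mathbb C\{x_1,\dots,x_n\}$ vanishes at the origin and has an isolated critical point there, with Milnor number $\mu$. We write $\Omega^p$ for the germs of holomorphic $p$-forms at $0$.

### 0.1 Sections of the cohomology bundle and their expansions

Let $X_t$ be the Milnor fibres and $E$ the space of multivalued horizontal sections of the bundle $\bigcup_{t\ne0}H^{n-1}(X_t,\mathbb C)$. Let $L$ be the set of rational $\alpha>-1$ for which $e^{-2\pi i\alpha}$ is an eigenvalue of the monodromy. We denote by $V$ the space of germs of single-valued holomorphic sections with a convergent expansion

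$$\sum_{\alpha\in L}\ \sum_{k=0}^{n-1}A_{\alpha,k}\,t^\alpha(\ln t)^k/k!,\qquad A_{\alpha,k}\in E. \tag{0-1}$$

It is a free $\mathbb C\{t\}$-module of rank $\mu$. For $c\in\mathbb N$, the submodule $t^cV$ consists of the series whose exponents are all $>c-1$. Termwise differentiation is a bijection $\partial_t:tV\to V$, whose inverse is written $\partial_t^{-1}$.

A form $\omega\in\Omega^n$ defines the section $s[\omega](t)=[(\omega/df)|X_t]$, and $s[f\omega]=t\,s[\omega]$. We use the following classical facts ([Br], [Seb], [Mal]; see also [AGV]):

(i) $s$ maps $\Omega^n$ into $V$, with kernel $df\wedge d\Omega^{n-2}$.

(ii) $s[df\wedge\eta]=\partial_t^{-1}s[d\eta]$ for $\eta\in\Omega^{n-1}$.

(iii) $s[\Omega^n]$ has rank $\mu$, and therefore contains $t^cV$ for some $c\in\mathbb N$.

If $s[\omega]\neq0$, then $\alpha(\omega)$ is the least exponent that occurs in its expansion, and $k(\omega)$ is the highest power of $\ln t$ that accompanies this exponent.

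### 0.2 Newton polyhedron and weights

Let $\Delta=\operatorname{conv}(\operatorname{supp}f+\mathbb N^n)$, and let $\Gamma$ be the union of its compact faces. For $\gamma\subseteq\Gamma$, the sum of the terms of $f$ with exponent in $\gamma$ is called $f_\gamma$. We assume that $f$ is *convenient* ($\Delta$ meets every coordinate axis) and *non-degenerate* (for each compact face $\gamma$, the polynomial $f_\gamma$ has no critical point in $(\mathbb C^*)^n$).

Each compact facet of $\Delta$ lies in a hyperplane $w=1$, where $w$ is a linear form with positive rational coefficients. The other facets lie in coordinate hyperplanes. The *weight* $v(m)$ of $m\in\mathbb N^n$ is the minimum of $w(m)$ over the compact facets. The weights have a common denominator, and each is taken only finitely often. We have $v(m+m')\ge v(m)+v(m')$, with equality exactly when $m$ and $m'$ lie in the cone over one compact face.

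Let $\Lambda^\bullet$ be the exterior algebra on $dx_1/x_1,\dots,dx_n/x_n$. Forms are written as sums of terms $x^m\xi$ with $\xi\in\Lambda^\bullet$, and their support is the set of exponents $m$ that occur. Identifying $m$ with $\sum m_i\,dx_i/x_i$, we have $d(x^m\xi)=x^m\,m\wedge\xi$.

For $0\ne\omega\in\Omega^n$, let $v(\omega)$ be the least weight in its support. Let $l(\omega)$ be the largest $l$ such that the support meets $v(\omega)\gamma$ for some compact face $\gamma$ of dimension $n-1-l$. The estimate of V. A. Vasil'ev [Vas] states that the coefficients of $s[\omega]$ satisfy

$$A_{\alpha,k}=0\quad\text{if }\ \alpha<v(\omega)-1,\quad\text{or if }\ \alpha=v(\omega)-1\ \text{ and }\ k>l(\omega). \tag{0-2}$$

### 0.3 Outline and earlier work

We fix a compact face $\delta$ of dimension $n-r$, $1\le r\le n$, which is not contained in a coordinate hyperplane. Its relative interior is $\delta^\circ$, and $\sigma=\mathbb R_+\delta$. For $b\ge0$, let $(\Omega^p_\sigma)_b$ be the span of the forms $x^m\xi$ with $m\in b\delta$ and $\xi\in\Lambda^p$; for $b<0$ this space is zero. We also fix a rational number $a>0$ such that

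$$a\notin\mathbb Z\quad\text{or}\quad r\le n-1. \tag{0-3}$$

A non-zero $\varphi\in\Omega^n$ with support in $a\delta^\circ$ has $(v,l)(\varphi)=(a,r-1)$. Hennings [He, Th. 3.9] proves that the bound (0-2) is attained if $\varphi\notin df_\delta\wedge d(\Omega^{n-2}_\sigma)_{a-1}$. *We give a short algebraic proof of this result*, which is stated as Theorem 3.3. As in [He], the estimate (0-2) is quoted, and the task is to show that $A_{a-1,r-1}\ne0$.

The proof in [He] uses a toric resolution, Barlet's Hermitian form, the poles of $\int|f|^{2\lambda}\,\square$, and duality for Leray residues with supports. Non-integral $a$ is then reduced to integral $a$ by adding a variable. We need none of these steps. Besides 0.1 and (0-2), we quote only the Koszul exactness in Lemma 1.1.

Section 1 introduces a graded complex with an operator $N$, which models the logarithm of the monodromy. Section 2 contains the main point: if $N^{r-1}\omega$ is exact, then the contraction of $\omega$ with the volume vector of the polytope dual to $\delta$ is exact on $\delta$. Section 3 shows that $A_{a-1,r-1}=0$ would produce such an $\omega$.

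Several ideas are borrowed. The graded ring is Kouchnirenko's [Kou]. The comparison of the Newton filtration with the orders of integrals goes back to Varchenko–Khovanskii [VK] and M. Saito [Sai]. The graded complex and the passage to initial forms in 3.2 are standard in that context; see [Sab], [Wa] for the global analogue. For certain Laurent polynomials with simplicial Newton polytope, [Wa] describes $N$ as a Lefschetz operator. The spectral pairs of $f$ are studied by Hodge theory in [JKSY].

Contraction along the dual cone, positivity of the contributions of its pieces, and restriction to the boundary to exclude constant forms all have counterparts in [He]. The volume of the dual polytope also appears in the leading coefficient of real oscillating integrals [DNS]. The induction in section 2 is an acyclic carrier argument. Expressing monodromy by differences of local Euler fields is akin to the use of the radiance obstruction in [GS].

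## 1 The graded de Rham complex

### 1.1 Definition

Let $G$ be the graded ring of the weight filtration. It has the basis $x^m$, $m\in\mathbb N^n$. The product of $x^m$ and $x^{m'}$ is $x^{m+m'}$ if $v(m+m')=v(m)+v(m')$, and zero otherwise. On $K^\bullet=G\otimes\Lambda^\bullet$ we define

$$D\eta=df_\Gamma\wedge\eta-d\eta,\qquad N\eta=(f_\Gamma-b)\,\eta\quad\text{for }\eta\text{ of weight }b.$$

Then $D^2=0$. Since $d$ preserves the weight and $df_\Gamma\wedge$ raises it by one, the complex splits according to the weight modulo $\mathbb Z$.

For a compact face $\gamma$, the monomials outside $\mathbb R_+\gamma$ span an ideal of $G$. The quotient is the ordinary semigroup ring $G_\gamma=\mathbb C[\mathbb R_+\gamma\cap\mathbb N^n]$, and $f_\Gamma$ is mapped to $f_\gamma$. The operators $D$ and $N$ descend to $K_\gamma^\bullet=G_\gamma\otimes\Lambda^\bullet$. We also put $K_\Gamma=K$, with $\dim\Gamma=n-1$.

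For $\gamma\subseteq\gamma'$ we write $\eta\mapsto\eta|\gamma$ for the restriction $K_{\gamma'}\to K_\gamma$. Restrictions are transitive and commute with $D$ and $N$. The part of weight $b$ of $K^p_\delta$ is $(\Omega^p_\sigma)_b$.

For a linear form $w=(w_1,\dots,w_n)$, let $\iota_w$ be the contraction with $\sum w_ix_i\partial/\partial x_i$. It acts only on $\Lambda^\bullet$, so it commutes with $N$ and with restrictions. If $w=1$ on the face $\gamma$, then $\iota_w\,df_\gamma=f_\gamma$, and on $K_\gamma$ we obtain

$$d\iota_w+\iota_wd=b\quad\text{in weight }b,\qquad\qquad D\iota_w+\iota_wD=N. \tag{1-1}$$

In particular $N$ commutes with $D$ on $K_\gamma$.

### 1.2 Exactness

In the next two lemmas, $\gamma$ is a compact face or $\Gamma$.

**Lemma 1.1** (Kouchnirenko)**:** The Koszul complex $(K_\gamma^\bullet,df_\gamma\wedge)$ is exact in the degrees $p\le\dim\gamma$.

For $\gamma=\Gamma$ this is [Kou, Th. 2.8]. For a face we recall the reason. By Hochster's theorem [Ho], $G_\gamma$ is Cohen–Macaulay of dimension $\dim\gamma+1$. On the torus orbit of $\operatorname{Spec}G_\gamma$ that belongs to a face $\gamma'\subseteq\gamma$, the functions $x_i\partial f_\gamma/\partial x_i$ restrict to $x_i\partial f_{\gamma'}/\partial x_i$. By non-degeneracy, their only common zero is therefore the origin. So they generate an ideal of depth $\dim\gamma+1$, and Koszul cohomology vanishes below the depth.

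**Lemma 1.2:** Let $\eta\in K^p_\gamma$ with $p\le\dim\gamma$. If all weights in $D\eta$ are $\le c$, there is a $\zeta\in K_\gamma^{p-1}$ such that all weights in $\eta-D\zeta$ are $\le c-1$. In particular (take $c=0$), $D\eta=0$ implies $\eta\in DK_\gamma^{p-1}$.

Proof: Let $\eta_b$ be the component of highest weight, and suppose $b>c-1$. The component of weight $b+1$ of $D\eta$ is $df_\gamma\wedge\eta_b$, and it vanishes. By Lemma 1.1, $\eta_b=df_\gamma\wedge\zeta$ with $\zeta$ of weight $b-1$. All weights in $\eta-D\zeta=\eta-\eta_b+d\zeta$ are smaller than $b$, and we repeat the step. ∎

The following lemma connects $D$ with the hypothesis of the theorem. It is the only place where (0-3) is used.

**Lemma 1.3:** Let $\psi\in DK_\delta^{n-r}$ have support in $a\delta^\circ$. Then $\psi=df_\delta\wedge d\zeta$ for some $\zeta\in K_\delta^{n-r-1}$ of weight $a-1$.

Proof: Write $\psi=D\eta$, and let $\eta_b$ be the component of $\eta$ of weight $b$. By Lemma 1.2 and the splitting modulo $\mathbb Z$, we may assume that only the weights $a-1,a-2,\dots$ occur in $\eta$.

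We first remove the constant form $\eta_0$, which can be present only for $a\in\mathbb Z$. In this case $\dim\delta\ge1$ by (0-3), so $\psi|\{m\}=0$ for every vertex $m$ of $\delta$. We have $f_{\{m\}}=cx^m$ with $c\ne0$, and

$$\eta|\{m\}=\sum_{j=0}^{a-1}x^{jm}\xi_j,\qquad \xi_j\in\Lambda^{n-r},\quad \xi_0=\eta_0 .$$

With $\xi_a=0$, the equation $D\eta|\{m\}=0$ reads

$$c\;m\wedge\xi_j=(j+1)\;m\wedge\xi_{j+1}\qquad(0\le j<a).$$

By descending induction, $m\wedge\eta_0=0$. The exponents of $f_\delta$ are linear combinations of the vertices, hence $D\eta_0=df_\delta\wedge\eta_0=0$. So $\eta_0$ can be omitted.

If now $\eta=0$, we take $\zeta=0$. Otherwise let $b>0$ be the lowest weight in $\eta$. The component of weight $b$ of $D\eta$ is $-d\eta_b$, and it vanishes because $b<a$. By (1-1), $\eta_b=d\zeta$ with $\zeta$ of weight $b$. If $b=a-1$, then $\eta=d\zeta$ and $\psi=df_\delta\wedge d\zeta$. If $b<a-1$, we replace $\eta$ by

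$$\eta+D\zeta=\eta-\eta_b+df_\delta\wedge\zeta,$$

whose weights lie between $b+1$ and $a-1$, and repeat the step. ∎

## 2 Contraction with the dual polytope

Put $q=r-1$. Since $\delta$ lies in no coordinate hyperplane, all facets of $\Delta$ that contain $\delta$ are compact. Let $P$ be the convex hull of their linear forms $w$. It is the section of the $r$-dimensional normal cone of $\Delta$ at $\delta$ by the hyperplane $w(m_0)=1$, where $m_0\in\delta$. Hence $\dim P=q$.

By the usual duality, a face $Q$ of $P$ of dimension $p\ge0$ corresponds to the compact face

$$\gamma(Q)=\{m\in\Delta\mid w(m)=1\text{ for all }w\in Q\},\qquad\dim\gamma(Q)=n-1-p.$$

This correspondence reverses inclusions, and $\gamma(P)=\delta$. We count $\emptyset$ as a face of dimension $-1$ and put $\gamma(\emptyset)=\Gamma$.

Choose a triangulation of $P$ and an orientation of every face. We identify a $p$-dimensional face $Q$ with the sum of the coherently oriented $p$-simplices in it. The boundary $\partial Q$ is then a signed sum of the facets of $Q$. We work with augmented chains, so $\partial[w]=\emptyset$ for a point and $\partial\emptyset=0$. For an oriented simplex we put

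$$\iota_{[w_0,\dots,w_p]}=\iota_{w_0}\cdots\iota_{w_p},\qquad\iota_\emptyset=\mathrm{id},$$

and we extend this linearly to chains.

**Lemma 2.1:**

(1) If $\omega\in K_\gamma^n$ and $S$ is a chain whose vertices are linear forms equal to $1$ on the face $\gamma$, then $D\iota_S\omega=N\iota_{\partial S}\omega$.

(2) $\iota_{\partial P}$ is the contraction with a non-zero $q$-vector.

Proof: (1) Let $S$ be a simplex. We move $D$ to the right through its factors by $D\iota_w=N-\iota_wD$, and use $D\omega=0$. What remains is $N$ times the alternating sum with one factor omitted.

(2) For $q=0$, $\iota_{\partial P}$ is the identity. For $q\ge1$ and $S=[w_0,\dots,w_q]$, expansion of the product shows that

$$\iota_{\partial S}=\iota_{w_1-w_0}\cdots\iota_{w_q-w_0}.$$

The $q$-simplices of $P$ lie in one affine $q$-space and are coherently oriented. Their $q$-vectors $(w_1-w_0)\wedge\dots\wedge(w_q-w_0)$ are therefore positive multiples of one another, and the sum is non-zero. ∎

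**Proposition 2.2:** If $\omega\in K^n$ and $N^q\omega\in DK^{n-1}$, then $\iota_{\partial P}\,\omega|\delta\in DK_\delta^{n-r}$.

Proof: For each face $Q\ne P$, of dimension $p=-1,0,\dots,q-1$, we construct a form $\eta_Q\in K_{\gamma(Q)}^{n-2-p}$ with

$$D\eta_Q=N^{q-1-p}\iota_Q\omega-\eta_{\partial Q}\qquad\text{in }K_{\gamma(Q)}. \tag{2-1}$$

Here $\eta_{\partial Q}$ denotes the sum of the restrictions $\eta_{Q'}|\gamma(Q)$ over the facets $Q'$ of $Q$, with the signs they have in $\partial Q$. The form $\omega$ is also restricted to $\gamma(Q)$.

For $Q=\emptyset$, equation (2-1) reads $D\eta_\emptyset=N^q\omega$, which is solvable by hypothesis.

Let $Q$ be a face of dimension $p\ge0$, possibly $P$ itself, and suppose the forms are constructed for all faces of lower dimension. We restrict the equations (2-1) for the facets of $Q$ to $\gamma(Q)$ and add them with their signs. Because $\partial\partial Q=0$, the result is

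$$D\eta_{\partial Q}=N^{q-p}\iota_{\partial Q}\omega\qquad\text{in }K_{\gamma(Q)}. \tag{2-2}$$

If $p<q$, then (2-2) and Lemma 2.1 (1) show that the right-hand side of (2-1) is $D$-closed. Its degree is $n-1-p=\dim\gamma(Q)$, so $\eta_Q$ exists by Lemma 1.2. If $p=q$, then $Q=P$ and (2-2) is the assertion. ∎

## 3 Application to the asymptotic expansion

### 3.1 From sections to forms

Let $\tau$ be a new variable. On $C^\bullet=(\mathbb C\{x\}\otimes\Lambda^\bullet)[\tau,\tau^{-1}]$ we consider the operators

$$\mathcal D=\tau\,df\wedge{}-d,\qquad\Theta=\tau f-\tau\partial_\tau ,$$

where $d$ acts on the variables $x$ only. The next lemma is a form of the familiar fact that the Laplace transform turns $\partial_tt$ into $\Theta$.

**Lemma 3.1:** Let $\varphi,\chi\in\Omega^n$, and let $B$ be a polynomial with $B(\partial_tt)\,s[\varphi]=s[\chi]$. Then $B(\Theta)\varphi-\chi\in\mathcal DC^{n-1}$.

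Proof: We extend $s$ to $\Omega^n[\tau^{-1}]$ by $s[\tau^{-j}\omega]=\partial_t^{-j}s[\omega]$, and claim that its kernel lies in $\mathcal DC^{n-1}$. Every holomorphic $n$-form can be written as $d\eta$ with $\eta\in\Omega^{n-1}$. For $j\ge1$, the form

$$\mathcal D(\tau^{-j}\eta)=\tau^{1-j}df\wedge\eta-\tau^{-j}d\eta$$

is annihilated by $s$, by 0.1 (ii). By adding such forms we can remove all negative powers of $\tau$ from an element of the kernel. By 0.1 (i), what is left has the shape $df\wedge d\zeta=\mathcal D(\tau^{-1}d\zeta)$. This proves the claim.

For $B_j(z)=z(z+1)\cdots(z+j-1)$, induction on $j$ gives

$$B_j(\partial_tt)=\partial_t^jt^j,\qquad B_j(\Theta)\varphi=\tau^jf^j\varphi .$$

Hence, for $0\le j\le e:=\deg B$,

$$s[\tau^{-e}B_j(\Theta)\varphi]=\partial_t^{j-e}\,t^js[\varphi]=\partial_t^{-e}B_j(\partial_tt)\,s[\varphi].$$

Since $B$ is a linear combination of these $B_j$, the form $\tau^{-e}(B(\Theta)\varphi-\chi)$ lies in the kernel of $s$. The lemma follows because $\mathcal D$ commutes with $\tau$. ∎

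### 3.2 Initial forms

We give the term $\tau^jx^m\xi$ the *order* $v(m)-j$. The order of an element of $C^\bullet$ is the least order of its terms.

If $\omega$ has order $\ge\beta$, it has finitely many terms of order exactly $\beta$. Setting $\tau=1$ in their sum gives an element $\operatorname{in}_\beta\omega\in K$, which is zero exactly when $\omega$ has order $>\beta$. The elements of $K$ obtained in this way are precisely those whose weights are all $\equiv\beta$ modulo $\mathbb Z$.

The operators $\mathcal D$ and $\Theta$ do not lower the order. By the definition of the product in $G$,

$$\operatorname{in}_\beta\mathcal D\omega=D\operatorname{in}_\beta\omega,\qquad\operatorname{in}_\beta(\Theta-\beta)\omega=N\operatorname{in}_\beta\omega. \tag{3-1}$$

For the second formula, note that $-\tau\partial_\tau-\beta$ multiplies a term $\tau^jx^m\xi$ of order $\beta$ by $-j-\beta=-v(m)$.

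**Proposition 3.2:** Let $\varphi\in\Omega^n$ with $v(\varphi)\ge a$. Suppose that the coefficients $A_{a-1,k}$ of $s[\varphi]$ vanish for all $k\ge q$. Then there is a polynomial $R$ with $R(0)\ne0$ and

$$N^qR(N)\operatorname{in}_a\varphi\in DK^{n-1}.$$

Proof: Take $c$ as in 0.1 (iii) and an integer $h>a$. Put

$$R(z)=\prod_{\substack{\alpha\in L,\ \alpha\ne a-1\\ \alpha\le c+h-1}}(z+a-1-\alpha)^n,\qquad B(z)=(z-a)^qR(z-a).$$

The operator $\partial_tt-\alpha-1$ maps $t^\alpha(\ln t)^k$ to $k\,t^\alpha(\ln t)^{k-1}$. Therefore $B(\partial_tt)$ annihilates all terms of $s[\varphi]$ with exponent $\le c+h-1$, and

$$B(\partial_tt)\,s[\varphi]\in t^{c+h}V\subseteq s[f^h\Omega^n].$$

By Lemma 3.1 there are $\chi\in\Omega^n$ and $\eta\in C^{n-1}$ with

$$B(\Theta)\varphi-f^h\chi=\mathcal D\eta .$$

The form $f^h\chi$ has order $>a$. So $\mathcal D\eta$ has order $\ge a$, and by (3-1)

$$\operatorname{in}_a\mathcal D\eta=N^qR(N)\operatorname{in}_a\varphi .$$

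It remains to arrange that $\eta$ has order $\ge a$, for then the left-hand side is $D\operatorname{in}_a\eta$. Suppose that $\eta$ has order $\beta<a$. Then $D\operatorname{in}_\beta\eta=0$. By Lemma 1.2 for $\gamma=\Gamma$, and the splitting modulo $\mathbb Z$, we have $\operatorname{in}_\beta\eta=D\operatorname{in}_\beta\zeta$ for some $\zeta\in C^{n-2}$ of order $\ge\beta$. Replacing $\eta$ by $\eta-\mathcal D\zeta$ raises its order and leaves $\mathcal D\eta$ unchanged. The orders have a common denominator, so finitely many steps suffice. ∎

### 3.3 Conclusion

We keep the assumptions on $f$ and $\delta$ from section 0.

**Theorem 3.3** (Hennings [He, Th. 3.9])**:** Let either $a\in\mathbb N^+$ and $1\le r\le n-1$, or $a\in\mathbb Q^+\setminus\mathbb Z$ and $1\le r\le n$. If $\varphi\in\Omega^n$ has support in $a\delta^\circ$ and its class in

$$(\Omega^n_\sigma)_a\,\big/\,df_\delta\wedge d(\Omega_\sigma^{n-2})_{a-1}$$

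is non-zero, then $\alpha(\varphi)=a-1$ and $k(\varphi)=r-1$.

Proof: By (0-2), it suffices to show that $A_{a-1,k}\ne0$ for some $k\ge q=r-1$. Assume the contrary. Proposition 3.2 allows us to apply Proposition 2.2 to $\omega=R(N)\operatorname{in}_a\varphi$. We obtain

$$R(N)\psi\in DK_\delta^{n-r},\qquad\text{where }\psi:=\iota_{\partial P}\varphi\in K_\delta^{n-r+1}.$$

By Lemma 2.1 (1), $D\psi=0$. For $w\in P$ and $j\ge1$, formula (1-1) then gives $N^j\psi=D\iota_wN^{j-1}\psi$. Since $R(0)\ne0$, it follows that $\psi\in DK_\delta^{n-r}$. By Lemma 1.3,

$$\psi=df_\delta\wedge d\zeta\quad\text{with }\zeta\text{ of weight }a-1 .$$

Write $\varphi=g\,\omega_0$, where $\omega_0=dx_1\wedge\dots\wedge dx_n/(x_1\cdots x_n)$. By Lemma 2.1 (2), the constant form $\iota_{\partial P}\omega_0$ is non-zero, so there is a $\xi\in\Lambda^q$ with $(\iota_{\partial P}\omega_0)\wedge\xi=\omega_0$. Then

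$$\varphi=\psi\wedge\xi=df_\delta\wedge d(\zeta\wedge\xi)\in df_\delta\wedge d(\Omega_\sigma^{n-2})_{a-1},$$

which contradicts the hypothesis. ∎

**Remark 3.4:** The argument uses $\operatorname{in}_a\varphi$ only through its restriction to $\delta$. The conclusion therefore holds for every $\varphi\in\Omega^n$ with $(v,l)(\varphi)=(a,r-1)$ whose part supported on $a\delta$ satisfies the hypothesis of the theorem. Terms on other faces cannot cancel the contribution of $\delta$.
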